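\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gg}{\mathfrak G}
\newcommand{\HH}{\mathcal H}
\newcommand{\GS}{\overline{\overline\Gamma}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title{Parabolic subgroups and the unitary dual of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable branch group and $P$ the stabilizer of a generic ray of its tree. Bartholdi and Grigorchuk proved that the quasi-regular representation $\rho_{G/P}$ is irreducible. We show that so is the Koopman representation of every ergodic measure class on the boundary, except the uniform one.

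The $C^*$-algebra generated by $\rho_{G/P}$ is just-infinite. If $G$ is only weakly branch, the Koopman $C^*$-algebra of the uniform measure is just-infinite exactly when $P$ is weakly maximal and co-amenable. For the Grigorchuk group this answers a question of Grigorchuk, Musat and R{\o}rdam.

For a class of amenable branch groups that includes the Gupta--Sidki group, we classify all irreducible unitary representations up to weak equivalence, by induction from stabilizers of closed sets of rays.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a branch group and $P$ a parabolic subgroup, that is, the stabilizer of a ray. Bartholdi and Grigorchuk \cite{BG1,BG2} found that the quasi-regular representation $\rho_{G/P}$ of the discrete group $G$ is irreducible. Its analogue for the closure of $G$ is the Koopman representation $\kappa$ of the uniform measure on the boundary, and is a sum of finite-dimensional representations. We strengthen this in three directions.

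First, the uniform measure is the only exception. Every other ergodic quasi-invariant measure class on the boundary gives an irreducible representation, and there is also an exact criterion for weakly branch groups (Theorem~\ref{thm:koop}). Atomic measures give back $\rho_{G/P}$. Dudko and Grigorchuk \cite{DG1} treated Bernoulli measures with distinct weights, for subexponentially bounded groups. Danilenko and Dudko \cite{DD} showed that ergodicity has to be assumed there, and constructed suitable product measures for branch groups satisfying a finitarity condition. We need neither condition on the group, and no product structure of the measure.

Second, a representation weakly contained in $\rho_{G/P}$, for $P$ generic, is either weakly equivalent to it or has finite image (Theorem~\ref{thm:ji}). So $\rho_{G/P}$ generates a just-infinite $C^*$-algebra. We also determine the weakly branch groups for which $\kappa$ does (Theorem~\ref{thm:iff}). Grigorchuk, Musat and R{\o}rdam \cite{GMR} proved that $\kappa(\C\Gg)$ is just-infinite for the Grigorchuk group $\Gg$, and asked whether its norm closure is; see also \cite[Problem~1]{GS}. The answer is yes.

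Third, we attach a combinatorial invariant, its type, to every irreducible representation of a branch group. For each type, the largest primitive ideal of that type is induced from the pointwise stabilizer of a closed set of rays. If $G$ is amenable and its germs are approximately Hausdorff, there are no other primitive ideals (Theorem~\ref{thm:prim}). This applies to the Gupta--Sidki and Fabrykowski--Gupta groups. The condition on germs cannot be dropped: for $\Gg$ we exhibit two primitive ideals of the same type, and we do not obtain a complete list for that group.

Several ideas are borrowed. Multiplication operators are recovered from rigid stabilizers in \cite{DG1}. Ideals of a group algebra and of a groupoid algebra are compared through the augmentation ideal in \cite{BS}, for topological full groups. Closed sets of rays serve as invariants of random subgroups, confined subgroups and characters in \cite{Z,LM,DG3}.

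\section{Main definitions}
Let $T$ be a locally finite, spherically homogeneous rooted tree in which every vertex has at least two children. Write $V_n$ for its $n$th level, $X$ for its space of rays, $x_n\in V_n$ for the vertices of a ray $x$, and $X_v$ for the set of rays through $v$. Throughout, $G$ is a countable group of automorphisms of $T$, transitive on each level, and $\overline G$ is its closure. All $G$-orbits in $X$ are dense, and the uniform measure $\mu$ is the only invariant probability measure.

The \emph{rigid stabilizer} $R_v$ consists of the elements of $G$ acting trivially outside $X_v$. For $S\subset V_n$ put $R_S=\prod_{v\in S}R_v$. The subgroup $R(n)=R_{V_n}$ is normal. The group $G$ is \emph{weakly branch} if all $R(n)$ are non-trivial, and \emph{branch} if they have finite index.

Let $F_S$ be the pointwise stabilizer of $\bigcup_{v\in S}X_v$, and $F_v=F_{\{v\}}$. Then $F_S$ commutes with $R_S$, and $R(n)\le R_SF_S$. For a closed set $C\subset X$ put $C_n=\{x_n:x\in C\}$. Let $P_C$ be its pointwise stabilizer, and let $P_C^0=\bigcup_nF_{C_n}$ be the group of elements acting trivially near $C$. We call $C$ \emph{regular} if $P_C=P^0_C$. The same terms apply to a ray $x$, and the $P_x$ are the \emph{parabolic subgroups}.

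\begin{defn}
$G$ is \emph{approximately Hausdorff} if, for every ray $x$ and every finite set $Z\subset G\setminus P^0_x$, there are rays arbitrarily close to $x$ that are moved by all elements of $Z$.
\end{defn}
The name is taken from the corresponding notion for groupoids in \cite{H}.

All representations are unitary. The $C^*$-algebra generated by $\pi(G)$ is $C^*_\pi(G)$. A $C^*$-algebra is \emph{just-infinite} if it is infinite-dimensional and its proper quotients are finite-dimensional. Weak containment $\pi\prec\pi'$ means $\ker\pi'\subset\ker\pi$ in $C^*(G)$. It is preserved by restriction, induction and tensor products \cite[Appendix~F]{BHV}.

A subgroup $H$ is \emph{co-amenable} if $G/H$ has an invariant mean, or equivalently $1\prec\rho_{G/H}$. It is \emph{weakly maximal} if it has infinite index and all strictly larger subgroups have finite index.

\section{Main examples}
We use the five groups of \cite{BG1}. Vertices are words over $\{0,1\}$ or $\{0,1,2\}$, and $a$ permutes the first letter cyclically. Sections are defined by $g(wy)=g(w)\,g|_w(y)$, and an automorphism fixing the first level is given by the list of its sections there.

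\subsection{The groups $\Gg$ and $\tilde\Gg$}
The Grigorchuk group $\Gg$ is generated by $a$, $b=(a,c)$, $c=(a,d)$ and $d=(1,b)$. The group $\tilde\Gg$ is generated by $a$, $\tilde b=(a,\tilde c)$, $\tilde c=(1,\tilde d)$ and $\tilde d=(1,\tilde b)$. Neither is approximately Hausdorff: the last three generators lie outside $P^0_{1^\infty}$, and every ray is fixed by one of them.

\subsection{The groups $\Gamma$, $\overline\Gamma$ and $\GS$}
These are generated by $a$ and $\beta=(a,a^\epsilon,\beta)$, for $\epsilon=0,1,2$ respectively. The first is the Fabrykowski--Gupta group and the last is the Gupta--Sidki group.

All three are approximately Hausdorff. Indeed, by induction on word length, all sufficiently deep sections of an element lie in $\langle a\rangle\cup\langle\beta\rangle$. So if $g\in P_x\setminus P_x^0$ and $n$ is large, then $g|_{x_n}=\beta^{\pm1}$, and $g$ moves every ray through $x_n0$. An element outside $P_x$ moves all rays near $x$.

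\subsection{Properties}
The five groups are amenable \cite{BKN}. They are \emph{fractal}: sections of elements of $G$ lie in $G$, and the section map $\Stab(w)\to G$ is onto for every $w$. Each has a normal \emph{branching} subgroup $K\ne1$, meaning that $K$ contains $K\times\dots\times K$ acting below the first level \cite{BG1,BG2,FZ}. It has finite index except for $\overline\Gamma$. For $\Gg$ it is the normal closure of $(ab)^2$. For $\overline\Gamma$ it is $Y'$, where $Y$ is the normal closure of $\beta a^{-1}$ and has index $3$.

\begin{center}
\begin{tabular}{r|ccccc|}
 &$\Gg$&$\tilde\Gg$&$\Gamma$&$\overline\Gamma$&$\GS$\\ \hline
Branch&$+$&$+$&$+$&$-$&$+$\\
Approximately Hausdorff&$-$&$-$&$+$&$+$&$+$\\
$P_x$ weakly maximal (Proposition~\ref{prop:ex})&$+$&$+$&$+$&$+$&$+$\\
$C^*_\kappa(G)$ just-infinite (Corollary~\ref{cor:gmr})&$+$&$+$&$+$&$+$&$+$\\ \hline
\end{tabular}
\end{center}

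\section{Parabolic subgroups}
From now on $G$ is weakly branch.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item For every $m$, all orbits of $R(m)'$ in $X$ are infinite.
\item Every $\overline G$-orbit of closed sets contains a regular one. In particular, regular rays exist.
\item If $N$ is normal and some $NP_x$ has finite index, then the closures of the $N$-orbits form a finite partition of $X$ into open sets.
\item $P_x$ is weakly maximal if and only if $R(n)P_x$ has finite index for all $n$. This holds if $G$ is branch.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An element of $R_v$ that moves a vertex $w$ does not centralize $R_w\le R_v$. So $R(k)'\ne1$ for all $k$. Its fixed set is closed, invariant and proper, hence empty. Thus $R_{x_k}'$ moves $x$ for every $k\ge m$, and $R(m)'x$ accumulates at $x$.

(2) For $g\in G$, the set $W_g$ of those $h\in\overline G$ with $g\in P_{hC}$ is closed. By Baire's theorem some $h$ lies on the boundary of no $W_g$. If $g\in P_{hC}$, then $Uh\subset W_g$ for an open subgroup $U$ of $\overline G$. So $g$ fixes $UhC$ pointwise. This set is open, because the orbits of $U$ are closed and finite in number.

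(3) The orbit closures are the orbits of the compact group $\overline N$. Finitely many of them cover the dense set $Gx$, hence $X$.

(4) This is the argument of \cite{BG2}. By (1), $R(n)P_x\ne P_x$. Conversely, if $g\notin P_x$, choose $n$ with $gx_n\ne x_n$. Then $P_x$ contains $R_v$ for all $v\in V_n\setminus\{x_n\}$, and $gP_xg^{-1}$ contains $R_{x_n}$. So $\langle P_x,g\rangle\ge R(n)P_x$.
\end{proof}

\begin{prop}\label{prop:ex}
The parabolic subgroups of the five examples are weakly maximal. In $\Gg$ one has $R(n)P_x\ge\Stab(x_{n+3})$.
\end{prop}
\begin{proof}
Only $\Gg$ and $\overline\Gamma$ need an argument. For $N$ normal, let $N^{[k]}$ be the image of $N\cap\Stab(w)$ under the section map at $w\in V_k$. It is normal in $G$ and independent of $w$, and $N^{[k+1]}=(N^{[k]})^{[1]}$. For the branching subgroup, $K^{[k]}$ increases with $k$ and lies in $R(n)^{[n+k]}$. The kernel of the section map $\Stab(x_{n+k})\to G$ lies in $P_x$. Hence $R(n)P_x$ contains the preimage of $K^{[k]}$ under that map.

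In $\Gg$ we have $(ab)^2=(ca,ac)$. So $K^{[1]}$ contains $ac$, hence $\Gg'$, hence $(ad)^2=(b,b)$. Then $K^{[2]}$ contains $b=(a,c)$, and $K^{[3]}=\Gg$.

In $\overline\Gamma$, the relation $\beta^3=1$ makes $Y/Y'$ a cyclic module over $\Z[\zeta]$, with $a$ acting as a primitive cube root of unity $\zeta$. A normal subgroup $M$ strictly containing $Y'$ therefore has finite index. Indeed, if $M\le Y$ then $M/Y'$ is a non-zero submodule, and otherwise $M/Y'$ contains $(1-\zeta)(Y/Y')$. Finally $K^{[1]}\ne K$, since otherwise $K$, which fixes the first level, would fix all levels.
\end{proof}

\section{Quasi-regular and Koopman representations}
For a quasi-invariant probability measure $\nu$ on $X$, the \emph{Koopman representation} on $L^2(X,\nu)$ is
\[\kappa_\nu(g)f=\sqrt{d(g\nu)/d\nu}\;f\circ g^{-1}.\]
We write $\kappa=\kappa_\mu$. If $\nu$ is carried by an orbit $Gx$, then $\kappa_\nu\cong\rho_{G/P_x}$.

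\begin{thm}\label{thm:koop}
Let $G$ be weakly branch. Then $\kappa_\nu$ is irreducible if and only if $\nu$ is ergodic and is not equivalent to an $R(n)$-invariant probability measure for any $n$. Two such representations are equivalent only if the measures are.

If $G$ is branch, or more generally has a weakly maximal parabolic subgroup, then $\kappa_\nu$ is irreducible if and only if $\nu$ is ergodic and not equivalent to $\mu$.
\end{thm}

\begin{defn}
A \emph{local representation} is a representation $\pi$ on $\HH\ne0$ together with a projection-valued measure $E$ on $X$ such that the projections $E_v=E(X_v)$ satisfy
\[\pi(g)E_v\pi(g)^*=E_{gv}\quad(g\in G),\qquad \pi(g)E_v=E_v\quad(g\in F_v).\]
\end{defn}
Every $\kappa_\nu$ is local, with $E$ given by multiplication. In a local representation all $E_v$ are non-zero, by transitivity. If $r=\prod_{v\in V_n}r_v\in R(n)$, then
\begin{equation}\label{eq:key}
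E_v\,(1-\pi(r))=1-\pi(r_v).
\end{equation}
Indeed $\pi(r)$ and $\pi(r_v)$ commute with $E_v$ and agree on $E_v\HH$, and $\pi(r_v)$ is the identity on the orthogonal complement.

\begin{lem}\label{lem:mult}
If no $R(n)$ fixes a non-zero vector of a local representation $\pi$, then all $E_v$ belong to $\pi(G)''$.
\end{lem}
\begin{proof}
The ranges of the $1-\pi(r)$, $r\in R(n)$, span a dense subspace. By \eqref{eq:key}, $E_v$ is then the projection onto the closed span of the ranges of the $1-\pi(r_v)$, $r_v\in R_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koop}]
Ergodicity is clearly necessary, so assume it. Enumerate $G=\{g_1,g_2,\dots\}$. If a unit vector $\xi$ is fixed by $R(n)$, then $\sum_i2^{-i}g_i(|\xi|^2\nu)$ is an $R(n)$-invariant probability measure, equivalent to $\nu$ by ergodicity. Conversely, the square root of the density of such a measure is fixed by $R(n)$.

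The space of $R(n)$-fixed vectors is $G$-invariant. It is proper, because $R(n)$ moves some $E_w$. So $\kappa_\nu$ is reducible if one of these spaces is non-zero. If they all vanish, Lemma~\ref{lem:mult} shows that the commutant of $\kappa_\nu$ consists of multiplications by invariant functions, hence of scalars.

Lemma~\ref{lem:mult} also applies to the sum of two irreducible Koopman representations. A unitary equivalence between them therefore intertwines the projection-valued measures, and the two measures are equivalent.

If some $P_x$ is weakly maximal, the orbits of $\overline{R(n)}$ are open by Lemma~\ref{lem:basic}. An $R(n)$-invariant probability measure is a multiple of $\mu$ on each of them. If it is quasi-invariant it has full support, so it is equivalent to $\mu$.
\end{proof}

\begin{cor}
Every countable branch group has a continuum of inequivalent irreducible Koopman representations given by non-atomic measures on $X$.
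\end{cor}
\begin{proof}
The orbits are dense and meagre, so the orbit relation is not smooth. By the Glimm--Effros dichotomy \cite{HKL}, there is a continuous injection $j\colon\{0,1\}^{\mathbb N}\to X$ such that two sequences are cofinal exactly when their images lie in one orbit. Let $\lambda_p$ be the Bernoulli measure of parameter $p\in(0,1)$. The measures $\sum_i2^{-i}g_i(j\lambda_p)$ are non-atomic, quasi-invariant, ergodic and pairwise singular. At most one is equivalent to $\mu$.
\end{proof}

\section{Just-infinite $C^*$-algebras}
Fix a regular ray $x$. Put $P=P_x$, let $\rho=\rho_{G/P}$ act on $\ell^2(Gx)$, and put $A=C^*_\rho(G)$.

\begin{thm}\label{thm:ji}
Let $G$ be branch, or more generally weakly branch with $P$ weakly maximal. A representation weakly contained in $\rho_{G/P}$ is either weakly equivalent to it, or is contained in a multiple of one of the finite-dimensional representations $\rho_{G/R(n)P}$. In particular, $A$ is just-infinite.

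If $P$ is co-amenable, all $\rho_{G/R(n)P}$ are weakly contained in $\rho_{G/P}$. Otherwise $A$ is simple.
\end{thm}

\begin{thm}\label{thm:iff}
Let $G$ be weakly branch. Then $C^*_\kappa(G)$ is just-infinite if and only if $P$ is weakly maximal and co-amenable.
\end{thm}

Let $B_n$ be the $C^*$-algebra on $\ell^2(Gx)$ generated by $A$ and the $E_v$ with $v\in V_n$. Let $B$ be the closure of the increasing union of the $B_n$. Every unital representation of $B$ gives a local representation of $G$. We shall use that every representation of $A$ is contained in the restriction of a representation of $B$ \cite[2.10.2]{D}.

The next lemma is known in various forms \cite{N,KS}. Neither it nor the proposition after it uses weak maximality.

\begin{lem}\label{lem:simple}
Every local representation weakly contains $\rho$, and $B$ is simple.
\end{lem}
\begin{proof}
A local representation $\pi$ extends to the algebraic crossed product $\mathcal B$ of the locally constant functions on $X$ by $G$. Choose unit vectors $\xi_n\in E_{x_n}\HH$. For $U$ clopen, $g\in G$ and $n$ large, regularity of $x$ gives
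\[\langle E(U)\pi(g)\xi_n,\xi_n\rangle=1_U(x)1_P(g)=\langle\rho(1_Ug)\delta_x,\delta_x\rangle.\]
Hence, for $f,h\in\mathcal B$,
\[\|\rho(fh)\delta_x\|=\lim_n\|\pi(fh)\xi_n\|\le\|\pi(f)\|\,\|\rho(h)\delta_x\|.\]
As $\delta_x$ is cyclic, $\|\rho(f)\|\le\|\pi(f)\|$. In particular, every unital representation of $B$ is isometric.
\end{proof}

\begin{prop}\label{prop:ideal}
For every non-zero closed ideal $I$ of $A$ there is an $n$ such that $1-\rho(r)\in I$ for all $r\in R(n)$.
\end{prop}
\begin{proof}
Let $J_n$ be the closed span of the $(1-\rho(r))\rho(g)$ with $r\in R(n)$ and $g\in G$. It is an ideal of $A$, since $R(n)$ is normal. By \eqref{eq:key}, $B_nJ_n\subset J_n$. Taking adjoints, $J_nB_n\subset J_n$.

Since $B$ is simple, there are $n$ and finitely many $a_i\in I$ and $b_i,c_i\in B_n$ with $\|1-\sum b_ia_ic_i\|<1$. The sum is invertible in $B_n$, so we may assume that it equals $1$. For $j,j'\in J_n$ we get
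\[jj'=\sum_i(jb_i)\,a_i\,(c_ij')\in AIA\subset I.\]
Such products span $J_n$, so $J_n\subset I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ji}]
Let $\sigma$ be a non-faithful representation of $A$. By Proposition~\ref{prop:ideal} it is trivial on some $N=R(n)$, and $NP$ has finite index. It suffices to show that $\sigma(f)=0$ for every $f\in\C G$ with $\rho_{G/NP}(f)=0$. For such an $f$ and every $y\in Gx$, the coefficients of $f$ sum to zero on each coset $P_yNh$.

Embed $\sigma$ in a local representation $(\pi,E)$, and let $\xi$ be a vector of $\sigma$. All the vectors $\pi(h)\xi$ are fixed by $N$, and so is $\eta=\pi(f)\xi$. Fix $y\in Gx$. Suppose that $h$ and $h'$ lie in the support of $f$ and that $h'\in pNh$ with $p\in P_y$. Since $y$ is regular, $p\in F_{y_k}$ for large $k$, and then
\[E_{y_k}\pi(h')\xi=E_{y_k}\pi(h)\xi.\]
Summing over each coset gives $E_{y_k}\eta=0$ for large $k$.

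The support of the measure $\|E(\cdot)\eta\|^2$ is thus a closed $N$-invariant set that misses the dense set $Gx$. It is open by Lemma~\ref{lem:basic}(3), hence empty. So $\eta=0$, which proves the first assertion. The algebra $A$ is infinite-dimensional because $\delta_x$ is cyclic, so it is just-infinite.

Suppose that $P$ is co-amenable, and let $L\ge P$ have finite index. An invariant mean on $G/P$ gives mass $1/[G:L]$ to $L/P$. Therefore
\begin{equation}\label{eq:coam}
1_L\prec\rho_{L/P},
\end{equation}
and induction gives $\rho_{G/L}\prec\rho$. Conversely, if $A$ is not simple, then $\rho$ weakly contains a non-zero representation with finite image. Its kernel in $G$ preserves a mean on $G/P$. The average of the finitely many translates of that mean is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By Lemma~\ref{lem:simple}, $\rho\prec\kappa$. If $P$ is co-amenable, the trivial representation factors through $A$, so some representation of $B$ has a $G$-fixed unit vector $\xi$. The measure $\|E(\cdot)\xi\|^2$ is invariant, hence equals $\mu$, and $1_U\mapsto E(U)\xi$ embeds $\kappa$ in that representation. So $C^*_\kappa(G)\cong A$ (compare \cite{DG2}). Sufficiency now follows from Theorem~\ref{thm:ji}.

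Assume that $C^*_\kappa(G)$ is just-infinite. Its quotient $A$ is infinite-dimensional, so $\kappa$ and $\rho$ are weakly equivalent and $P$ is co-amenable. Let $N=R(n)$. We must show that $NP$ has finite index.

The representation of $A$ on the $N$-fixed vectors of $L^2(X,\mu)$ is not faithful, so it involves finitely many irreducible representations of $\overline G$. Each has finite multiplicity by the Peter--Weyl theorem. Hence the number of $N$-orbits on $V_m$ is bounded, and $\overline N$ has finitely many orbits in $X$. The stabilizer $L\ge NP$ of $\overline Nx$ thus has finite index.

For $g\in G$, the set $\{y:g\in NP_y^0\}$ is open and $N$-invariant, hence $\overline N$-invariant. So $NP^0_y=NP$ for all $y\in\overline Nx$, and $NP$ is normal in $L$. Then $P$ acts trivially in $\rho_{L/NP}$, and $\rho_{L/P}\otimes\rho_{L/NP}$ is a multiple of $\rho_{L/P}$. By \eqref{eq:coam}, $\rho_{L/NP}\prec\rho_{L/P}$, whence $\rho_{G/NP}\prec\rho$. This is a cyclic, non-faithful representation of $A$, so it is finite-dimensional.
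\end{proof}

\begin{cor}\label{cor:gmr}
Let $G$ be an amenable branch group, or $\overline\Gamma$. Then $C^*_\kappa(G)$ is just-infinite and residually finite-dimensional, and $\rho_{G/P_e}$ is a faithful irreducible representation of it for every ray $e$.

The non-faithful irreducible representations of $C^*_\kappa(\Gg)$ are exactly the irreducible constituents of $\kappa$, of degrees $1,1,2,4,8,\dots$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:iff}, Lemma~\ref{lem:basic}(4) and Proposition~\ref{prop:ex}, since $\kappa$ is a sum of finite-dimensional representations.

For any ray $e$, the representation $\rho_{G/P_e}$ is irreducible by Theorem~\ref{thm:koop}, and weakly contains $\rho$ by Lemma~\ref{lem:simple}. Choose points of $Gx$ tending to $e$ such that the indicator functions of their stabilizers converge pointwise. The limit is the indicator of a subgroup $H\le P_e$, and $\rho_{G/H}\prec\rho$. By amenability $\rho_{G/P_e}\prec\rho_{G/H}$.

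For $\Gg$, Proposition~\ref{prop:ex} shows that $\rho_{\Gg/R(n)P}$ is contained in $\kappa$. The degrees are computed in \cite{BG1,BG2}.
\end{proof}

\section{Parabolic induction and primitive ideals}
In this section $G$ is branch. A \emph{pair} of level $n$ consists of a set $S\subset V_n$ and the class $\tau$ of a finite-dimensional irreducible representation of $F_S$. The group $G$ acts on pairs. The orbits are finite, because $R(n)$ acts on $F_S$ by inner automorphisms.

If $S$ is the set of parents of $S'\subset V_{n+1}$, then $F_S$ is normal in $F_{S'}$. We say that $(S',\tau')$ \emph{refines} $(S,\tau)$ if moreover $\tau$ occurs in $\tau'|_{F_S}$.

\begin{defn}
A \emph{type} is a sequence $t=(t_n)_{n\ge0}$, where $t_n$ is a $G$-orbit of pairs of level $n$, and some member of $t_{n+1}$ refines some member of $t_n$.

Let $\Omega_t$ be the set of closed sets $C$ such that $C_n$ occurs in $t_n$ for all $n$. For $C\in\Omega_t$, a non-zero representation $\sigma$ of $P^0_C$ is \emph{adapted} to $t$ if each $\sigma|_{F_{C_n}}$ is a sum of representations $\tau$ with $(C_n,\tau)\in t_n$.
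\end{defn}

The space $\Omega_t$ is an inverse limit of finite transitive $G$-sets. So it is a single $\overline G$-orbit, and it contains a regular set. By Clifford's theorem, every pair refined by a member of $t_{n+1}$ lies in $t_n$. For $C\in\Omega_t$, K\"onig's lemma then gives a chain $\tau_0\subset\tau_1\subset\cdots$ with $(C_n,\tau_n)\in t_n$. Its completed union is an adapted representation.

Next we define the type of a representation $\pi$ of $G$ on $\HH$. For $v\in V_n$ and $m\ge n$, let $D_{v,m}$ be the product of the $R'_w$ over the $w\in V_m$ below $v$. It is normal in $\Stab(v)$ and decreases with $m$. Let $p_{v,m}$ be the projection onto its fixed vectors, and put
\[s_v=\sup_mp_{v,m},\qquad e_S=\prod_{v\in S}(1-s_v)\prod_{v\in V_n\setminus S}s_v\quad(S\subset V_n).\]
The projection $s_v$ is central in $\pi(R_v)''$, and it is the product of the $s_w$ over the children of $v$. So all these projections commute. The $e_S$ of a given level sum to $1$, and $e_S$ is the sum of the $e_{S'}$ over the sets $S'$ with set of parents $S$. Also $\pi(g)e_S\pi(g)^*=e_{gS}$.

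We say that $\pi\ne0$ \emph{has type $t$} if, for all $n$ and $S\subset V_n$, the representation of $F_S$ on $e_S\HH$ is a possibly empty sum of representations $\tau$ with $(S,\tau)\in t_n$. All members of $t_n$ then occur. Non-zero subrepresentations of $\pi$ have the same type.

\begin{thm}\label{thm:prim}
Let $G$ be a countable branch group.
\begin{enumerate}
\item Every irreducible representation of $G$ has a type, which depends only on its kernel in $C^*(G)$.
\item Let $t$ be a type, let $C\in\Omega_t$ be regular, and let $\sigma$ be adapted to $t$. Then
\[I_t=\ker\Ind_{P_C}^G\sigma\]
is a primitive ideal of type $t$, and contains every primitive ideal of type $t$. In particular it depends only on $t$, and every maximal ideal of $C^*(G)$ is of this form.
\item If $G$ is amenable and approximately Hausdorff, then $t\mapsto I_t$ is a bijection from the set of types onto the set of primitive ideals of $C^*(G)$.
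\end{enumerate}
\end{thm}

The case $C=\emptyset$ gives the finite-dimensional irreducible representations, and $C=X$ gives the regular representation. A regular ray with $\sigma=1$ gives $\rho_{G/P}$. The proof takes three lemmas, the first of which uses an argument of Ab\'ert \cite{A}.

\begin{lem}\label{lem:fd}
For every vertex $v$ and every $k$ there is an $m$ such that all representations of $R_v$ of dimension at most $k$ are trivial on $D_{v,m}$. For every $\pi$ with $s_v\neq1$, the algebra $\pi(R_v)''(1-s_v)$ contains a unital copy of $M_k(\C)$ for each $k$.
\end{lem}
\begin{proof}
Let $v\in V_n$. The $R_v$-orbits on level $m$ below $v$ are $R(n)$-orbits, so they have a common size. By Lemma~\ref{lem:basic}(1) it exceeds $k^2$ for large $m$. Suppose that some $R_w$ at that level has non-abelian image. Its conjugates give more than $k^2$ pairs of matrices $a_i,b_i$ such that $a_i$ commutes with $b_j$ exactly when $i\ne j$. The $a_i$ are then linearly independent, which is impossible.

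A summand of $\pi(R_v)''$ of type $\mathrm I_k$ has a separating family of $k$-dimensional representations, so its unit lies under $s_v$. Hence $\pi(R_v)''(1-s_v)$ has no finite type I summand. In such an algebra the unit is a sum of $k$ equivalent orthogonal projections, for every $k$.
\end{proof}

\begin{lem}\label{lem:type}
\begin{enumerate}
\item Every irreducible representation has a type.
\item If $\pi$ has a type, that type is determined by $\ker\pi\cap\C G$.
\item If $C\in\Omega_t$ and $\sigma$ is adapted to $t$, then $\Ind_{P^0_C}^G\sigma$ has type $t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $n$. The restriction of $\pi$ to the finite-index subgroup $R(n)$ is a finite sum of irreducibles, so its commutant is finite-dimensional. That commutant contains the $p_{v,m}$ for $v\in V_n$, so $s_v=p_{v,m}$ for large $m$. Hence $F_S$ acts on $e_S\HH$ through its quotient by
\[\prod_{v\in V_n\setminus S}D_{v,m}=(F_S\cap R(m))',\]
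and this quotient is virtually abelian. The centre of $\pi(F_S)''e_S$ commutes with $\pi(R_SF_S)$, so it is finite-dimensional too. A factor representation of a virtually abelian group is a multiple of a finite-dimensional irreducible one.

Thus $\HH$ is the sum of the $\tau$-isotypic parts $\HH_{S,\tau}$ of the spaces $e_S\HH$. These are permuted by $G$, so the non-zero ones form a single orbit $t_n$. If $S$ is the set of parents of $S'$, then $\HH_{S',\tau'}\subset e_S\HH$. So $(t_n)$ is a type.

(2) Fix $n$. Since $t_n$ is finite, Lemma~\ref{lem:fd} gives $s_v=p_{v,m}$ for all $v\in V_n$ and all large $m$. For such an $m$, let $\Delta_S\subset\C G$ be the set of products $\prod_{v\in S}(1-g_v)$ with $g_v\in D_{v,m}$. The closed span of $\pi(\Delta_S)\HH$ is
\[\prod_{v\in S}(1-s_v)\HH=\bigoplus_{S\subset U\subset V_n}e_U\HH.\]
The sets occurring in $t_n$ have equal cardinality, so they are exactly the maximal $S$ with $\pi(\Delta_S)\ne\{0\}$. For such an $S$, an element $f\in\C F_S$ annihilates $e_S\HH$ if and only if $f\Delta_S\subset\ker\pi$. This annihilator determines the finitely many $\tau$ that occur.

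(3) The induced space is a sum of fibres indexed by the cosets $gP^0_C$. Let $e'_S$ be the projection onto the fibres with $gC_n=S$. The group $F_S$ preserves each of these fibres, and acts on it by a sum of representations $\tau$ with $(S,\tau)\in t_n$.

If $v\notin S$, then $R_v\le F_S$, and Lemma~\ref{lem:fd} gives $e'_S\le s_v$. If $v\in S$, the stabilizer of each of these cosets fixes a point of $X_v$. By Lemma~\ref{lem:basic}(1), $D_{v,m}$ permutes the cosets with infinite orbits, so $e'_S\le1-s_v$. Therefore $e'_S\le e_S$. Both families sum to $1$, so they coincide.
\end{proof}

\begin{lem}\label{lem:avg}
Let $\pi$ have type $t$, let $C\in\Omega_t$, and let $\sigma$ be adapted to $t$. If $C$ is regular, or if $G$ is approximately Hausdorff, then $\Ind_{P_C^0}^G\sigma\prec\pi$.
\end{lem}
\begin{proof}
Let $\psi$ be the diagonal coefficient of a unit vector of $\sigma$, extended by zero to $G$. These vectors generate the induced representation. So it suffices to approximate $\psi$, on a given finite set $Z\subset G$, by states of $B(\HH)$ composed with $\pi$. Put $Z'=Z\setminus P^0_C$, and choose $n$ with $Z\cap P_C^0\subset F_{C_n}$.

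We first find $r\in R_{C_n}$ such that every $g\in Z'$ moves a point of $rC$. If $C$ is regular, take $r=1$. Otherwise choose, for each $g\in Z'$, a ray $x(g)\in C$ with $g\notin P^0_{x(g)}$. Enlarge $n$ so that distinct chosen rays pass through distinct vertices of $V_n$. For a chosen ray $x$, the rays moved by all $g$ with $x(g)=x$ form an open set whose closure contains $x$. By Lemma~\ref{lem:basic}(3), the orbit $R_{x_n}x=R(n)x$ meets this set. This gives the component of $r$ at $x_n$; the other components are trivial.

Choose $m\ge n$ such that every $g\in Z'$ moves a vertex of $S=rC_m$. All constituents of $\sigma|_{F_{C_m}}$ occur in $e_{C_m}\HH$. So there is a state $\phi_0$ of $B(\HH)$ with $\phi_0(e_{C_m})=1$ and $\phi_0\circ\pi=\psi$ on $F_{C_m}$. Put $\phi=\phi_0(\pi(r)^*\cdot\pi(r))$. Then $\phi(e_S)=1$. As $r$ commutes with $F_{C_n}$, we still have $\phi\circ\pi=\psi$ on $F_{C_n}$.

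Fix $k$. For each $v\in S$ choose a unital copy $M_v$ of $M_k(\C)$ in $\pi(R_v)''(1-s_v)$, and define
\[\Phi_v(z)=\int(u+s_v)^*\,z\,(u+s_v)\,du\qquad(z\in B(\HH)),\]
the integral being over the unitary group of $M_v$. These unital completely positive maps commute with one another and with multiplication by $e_S$. They fix $\pi(F_S)$, hence $\pi(F_{C_n})$. Let $\Phi$ be their composite. Then $\phi\circ\Phi\circ\pi=\psi$ on $Z\cap P^0_C$.

Let $g\in Z'$, so that $\psi(g)=0$. We have $\phi(\Phi(\pi(g)))=\phi(\Phi(e_S\pi(g)e_S))$, which vanishes unless $gS=S$. In that case choose $v\in S$ with $gv\ne v$, and let $\alpha$ be conjugation by $\pi(g)$. The algebras $M_v$ and $\alpha(M_v)\subset\pi(R_{gv})''$ commute. So $z\otimes z'\mapsto z\alpha(z')e_S$ is a $*$-homomorphism on $M_v\otimes M_v$, and
\[\Phi_v(e_S\pi(g)e_S)=\Big(\int u^*\alpha(u)\,e_S\,du\Big)\pi(g).\]
By the orthogonality relations, $\int u^*\otimes u\,du$ is $1/k$ times the flip of $\C^k\otimes\C^k$. Hence $|\phi(\Phi(\pi(g)))|\le1/k$, and $k$ is arbitrary.
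\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
Part (1) is contained in Lemma~\ref{lem:type}.

(2) The representation $\varrho=\Ind_{P_C}^G\sigma$ has type $t$. By Lemma~\ref{lem:avg}, $I_t$ contains the kernel of every representation of type $t$. In particular, all non-zero subrepresentations of $\varrho$ have kernel $I_t$. Suppose that $I$ and $J$ are ideals with $IJ\subset I_t$ and $J\not\subset I_t$. Then $I$ annihilates the non-zero subrepresentation spanned by the ranges of $\varrho(J)$, so $I\subset I_t$. Thus $I_t$ is prime, and hence primitive because $C^*(G)$ is separable \cite[4.3.6]{P}. Its type is $t$ by Lemma~\ref{lem:type}(2).

(3) We use the theorem of Sauvageot and Gootman--Rosenberg \cite{GR}: if a countable amenable group $G$ acts on a compact metrizable space $\Omega$, then every primitive ideal of $C(\Omega)\rtimes G$ is the kernel of a representation induced from a point of $\Omega$ and a representation of its stabilizer.

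Let $\pi$ be irreducible of type $t$. For $S\subset V_n$, let $1_S$ be the indicator of $\{C\in\Omega_t:C_n=S\}$. The assignment $1_S\mapsto e_S$ extends $\pi$ to an irreducible representation of $C(\Omega_t)\rtimes G$. Its kernel is induced from some $C\in\Omega_t$ and a representation $\theta$ of the setwise stabilizer $L$ of $C$.

If $f\in\C F_{C_n}$ is annihilated by all $\tau$ with $(C_n,\tau)\in t_n$, then $f1_{C_n}$ lies in this kernel. Evaluating on the fibre over $C$ gives $\theta(f)=0$. So $\sigma'=\theta|_{P^0_C}$ is adapted to $t$. Since $L$ is amenable, $\theta\prec\theta\otimes\rho_{L/P^0_C}=\Ind_{P^0_C}^L\sigma'$. With $\varrho$ as in (2), Lemma~\ref{lem:avg} now gives
\[\pi\prec\Ind_L^G\theta\prec\Ind_{P^0_C}^G\sigma'\prec\varrho\prec\pi.\]
Hence $\ker\pi=I_t$.
\end{proof}

\begin{cor}
The irreducible representations of $\Gamma$ and of $\GS$ are classified up to weak equivalence by their types, and every type occurs.
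\end{cor}

These two groups are just-infinite \cite{BG2}, so $R(m)'$ has finite index. By Lemma~\ref{lem:fd}, each $\tau$ then has finite image. Their types are therefore built from representations of finite groups.

\begin{prop}
The group $\Gg$ has two irreducible representations of the same type that are not weakly equivalent.
\end{prop}
\begin{proof}
Let $\chi$ be the character of $\Gg$ with $\chi(a)=\chi(d)=1$ and $\chi(b)=\chi(c)=-1$. For a ray $y$ let $\check y_k$ be the sibling of $y_k$, and put
\[\omega(g,y)=\prod_{k\ge1}\chi(g|_{\check y_k}).\]
For a generator $g$, a factor can differ from $1$ only if $\check y_k=1^k$, and this happens for at most one $k$. The rule $(gh)|_w=g|_{hw}h|_w$ then shows that the product is always finite and that $\omega$ is a cocycle. For a ray $x$, define $\pi_x$ on $\ell^2(\Gg x)$ by $\pi_x(g)\delta_y=\omega(g,y)\delta_{gy}$.

Let $v\in V_n$. On $\ell^2(\Gg x\cap X_v)$ the group $F_v$ acts by a character $\tau_v$, given by the first $n$ factors of $\omega$. It depends only on $v$. As in Lemma~\ref{lem:type}(3), $e_{\{v\}}$ is the projection onto this subspace. So $\pi_x(\Gg)''$ contains all diagonal operators, and $\pi_x$ is irreducible. Its type consists of the pairs $(\{v\},\tau_v)$ and does not depend on $x$.

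Put $z=1+b+c+d\in\C\Gg$. If $y$ begins with $1^{k-1}0$, one generator $g\in\{b,c,d\}$ has section $d=(1,b)$ at $1^{k-1}$. It fixes $y$, and $\omega(g,y)=\chi(b)=-1$. Since $zg=z$, the element $z$ annihilates $\delta_y$. On the other hand, $z$ multiplies $\delta_{1^\infty}$ by $4$. So $\pi_x(z)\ne0$ exactly when $x$ lies in the orbit of $1^\infty$.
\end{proof}

\end{document}
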